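\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\crn}{\mathsf{cr}}
\DeclareMathOperator{\mcr}{\mathsf{mcr}}
\DeclareMathOperator{\eg}{\mathsf{eg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Colin de Verdi\`ere Number of Graphs with Few Crossings]
{The Colin de Verdi\`ere Number\\ of Graphs with Few Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Colin de Verdi\`ere number, crossing number, minor crossing number,
eigenvalue multiplicity, graph decomposition, separator}
\subjclass[2020]{05C50, 05C10, 05C62, 05C83}

\begin{abstract}
The \emph{Colin de Verdi\`ere number} $\mu(G)$ is a spectral parameter that is at
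most $3$ exactly when $G$ is planar. It is proved that every graph with crossing
number $k\geq1$, or even with minor crossing number $k$, has
$\mu(G)\leq c\sqrt{k}$. This order is best possible, and improves on the known
linear bound. The proof also determines, up to a constant factor, the maximum
multiplicity of the $j$-th eigenvalue of a Schr\"odinger matrix of a connected graph
with given crossing number and maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schr\"odinger matrix} of a graph\footnote{Graphs are finite, simple and
undirected. The maximum degree of $G$ is $\Delta(G)$. For $A\subseteq V(G)$, the
induced subgraph is $G[A]$; if it is connected, then $G/A$ is obtained by contracting
it to one vertex. A closed connected surface with Euler characteristic $\chi$ has
\emph{Euler genus} $2-\chi$, and $\eg(G)$ is the least Euler genus of a surface in
which $G$ embeds.} $G$ is a real symmetric matrix $M$, indexed by $V(G)$, such that
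$M_{xy}<0$ for every edge $xy$, and $M_{xy}=0$ for all other distinct $x,y$. Its
eigenvalues are written $\lambda_1\leq\lambda_2\leq\cdots$. The \emph{Colin de
Verdi\`ere number} $\mu(G)$ is the maximum nullity of a Schr\"odinger matrix of $G$
that has exactly one negative eigenvalue and has the Strong Arnold
Property\footnote{That is, $N=0$ is the only symmetric matrix such that $MN=0$ and
$N_{xy}=0$ whenever $x=y$ or $xy\in E(G)$.}; see \cite{HLS} for a survey. This
parameter is minor-monotone, and its small values have a topological meaning:
$\mu(G)\leq3$ characterises the planar graphs \cite{CdV90}, and $\mu(G)\leq4$ the
linklessly embeddable graphs \cite{LS98}.

Less is known about how quickly $\mu$ grows as a graph departs from planarity. The
benchmark is the complete graph, for which $\mu(K_t)=t-1$. Pendavingh \cite{Pen}
proved that $\mu(G)$ is at most a constant times the square root of the number of
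edges. Colin de Verdi\`ere \cite{CdV87} conjectured that the maximum multiplicity of
the second eigenvalue of a Schr\"odinger operator on a surface is one less than the
chromatic number of the surface. By \cite{CdV90}, this predicts another square-root
law, namely $\mu(G)\in\Oh(\sqrt{\eg(G)+1})$. The exact form of the conjecture fails
for the orientable surfaces of genus $10$ and $17$ \cite{FGPP}. The classical upper
bounds, which begin with Cheng \cite{Cheng} and Besson \cite{Besson}, are linear.
For example, a result of S\'evennec gives the following; see \cite{LL} for a
combinatorial proof of a similar bound.

\begin{theorem}[\cite{CdV90,Sev}]\label{thm:genus}
Every graph $G$ with Euler genus $g\geq3$ has $\mu(G)\leq g+3$.
\end{theorem}

\subsection{Crossing Number}
Let $\crn(G)$ be the crossing number\footnote{In a drawing, no edge passes through a
vertex, and each crossing point lies on exactly two edges. The \emph{crossing number}
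is the least number of crossings in a drawing in the plane.} of $G$. The \emph{minor
crossing number} $\mcr(G)$, due to Bokal, Fijav\v{z} and Mohar \cite{BFM}, is the
least value of $\crn(G')$ over all graphs $G'$ that have $G$ as a minor. A crosscap
removes a crossing, so
\[\eg(G)\leq\mcr(G)\leq\crn(G).\]
Colin de Verdi\`ere's conjecture therefore also predicts that
$\mu(G)\in\Oh(\sqrt{k+1})$ for graphs with $k$ crossings. As far as we know, this
weaker prediction has remained open. Theorem~\ref{thm:genus} gives a bound linear in
$k$. Bounding $\mu$ by tree-width \cite{GB} gives $\Oh(\sqrt{|V(G)|+k})$, but $|V(G)|$
may be arbitrarily large compared with $k$. Our main result proves the prediction.

\begin{theorem}\label{thm:main}
There is a constant $c$, such that every non-planar graph $G$ has
\[\mu(G)\leq c\sqrt{\mcr(G)}\leq c\sqrt{\crn(G)}.\]
\end{theorem}

The square root cannot be improved, since $\mcr(K_t)\in\Theta(t^2)$ \cite{BFM} and
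$\mu$ is minor-monotone. Theorem~\ref{thm:main} does not decide the corresponding
question for genus, and we have not tried to optimise $c$.

The proof works for drawings on any surface and for every eigenvalue. Let
$\mcr_g(G)$ be defined like $\mcr(G)$, using drawings in surfaces of Euler genus at
most $g$. Theorem~\ref{thm:main} is the case $g=0$ of part (a) below.

\begin{theorem}\label{thm:general}
There is a constant $c$, such that for every graph $G$ with $\mcr_g(G)\leq k$:
\begin{enumerate}
\item[(a)] $\mu(G)\leq c\bigl(g+1+\sqrt{(g+1)k}\,\bigr)$;
\item[(b)] if $G$ is connected and $j\geq2$, then the eigenvalue $\lambda_j$ of every
Schr\"odinger matrix of $G$ has multiplicity at most
$j\,\Delta(G)+c\bigl(g+j+\sqrt{(g+j)k}\,\bigr)$.
\end{enumerate}
\end{theorem}

Part (b) does not assume the Strong Arnold Property, so it covers weighted Laplacians
and negated adjacency matrices. For $g=0$ it is best possible in all three remaining
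parameters (Theorem~\ref{thm:tight}). For $k=0$ it may be compared with a result of
Lin, Lippner, Mangoubi and Yau \cite{LLMY}, whose bound is quadratic in $g+j$ and
holds for $3$-connected graphs under a volume growth condition.

The proof has two halves. The algebraic half maps the vertices to a sphere, using the
kernel of the matrix, and gives them weights. The total weight is nearly the nullity,
while each small spherical cap has bounded weight. The topological half finds a
separator whose whole neighbourhood is light. If the nullity is too large, then
cutting along this separator produces too many negative eigenvalues.

\section{Decompositions and Surfaces}

We record a drawing by a decomposition, in the sense of Diestel and K\"uhn \cite{DK}.
Consider a graph $D$ in which each vertex $X$ carries a subset of $V(H)$, called a
\emph{bag} and also denoted by $X$. Write $D(x)$ for the subgraph induced by the bags
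containing $x$. Call $D$ a \emph{decomposition} of $H$ if:
\begin{itemize}
\item every $D(x)$ is nonempty and connected, and
\item for every edge $xy$ of $H$, the subgraphs $D(x)$ and $D(y)$ share a bag or are
joined by an edge.
\end{itemize}
A bag is \emph{single} or \emph{double} if it has one or two elements respectively.

Wood and Telle \cite{WT} turned drawings into decompositions with bags of size at most
two, and Bokal, Fijav\v{z} and Wood \cite{BFW} did so for the minor crossing number.
We need a variant of their construction that counts only the double bags.

\begin{lemma}\label{lem:decomp}
Every nonempty graph $H$ with $\mcr_g(H)\leq k$ has a connected decomposition $D$ with
$\eg(D)\leq g$, in which at most $k$ bags are double and all other bags are single.
\end{lemma}

\begin{proof}
Take a drawing that witnesses $\mcr_g(H)\leq k$. It contains disjoint trees $T_x$,
for $x\in V(H)$, and an edge between $T_x$ and $T_y$ for each edge $xy$ of $H$. Delete
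everything else. Subdivide each $T_x$--$T_y$ edge close to its end in $T_y$, and add
the long part to $T_x$. Now only edges of the trees are crossed. Place a new vertex
at each crossing, and let the bag of each vertex consist of those $x$ for which $T_x$
passes through it. This is a decomposition embedded in the surface, and only the
crossings can give double bags. Finally, delete repeated edges, and add edges inside
faces until the graph is connected.
\end{proof}

The next lemma is the standard tree--cotree argument; see \cite{LT,Epp,DMW}. A
\emph{root path} in a rooted tree is a path from a vertex to the root.

\begin{lemma}\label{lem:paths}
Let $D$ be a connected graph with a rooted spanning tree $T$, and with nonnegative
vertex weights of total $w$. For every $\tau>0$, there are at most
$2\eg(D)+3w/\tau$ root paths whose deletion leaves only components of weight at most
$\tau$.
\end{lemma}

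\begin{proof}
We may assume that $D$ has an edge. Take a cellular embedding of Euler genus
$\eg(D)$. Triangulate it by placing a vertex of weight $0$ in each face, joined to
each corner (parallel edges are allowed here). Add the new vertices to $T$ as leaves.
It suffices to treat this triangulation.

The duals of the edges outside $T$ form a connected spanning subgraph of the dual
graph. Let $T^*$ be a spanning tree of it. By Euler's formula, $\eg(D)$ edges are
neither in $T$ nor dual to an edge of $T^*$. Delete the root paths of their
endpoints. Assign to each face the surviving vertices on the root paths of its three
corners.

We claim that these sets form a tree-decomposition, indexed by $T^*$, of the surviving
graph. Every edge lies on a face. A surviving vertex $v$ is assigned to the faces that
have a corner in the subtree $T_v$ rooted at $v$. The boundary of a thin neighbourhood
of $T_v$ is a closed curve that visits exactly these faces. It crosses the parent edge
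of $v$, if any, once. Since $v$ survives, every other edge that it crosses is dual to
an edge of $T^*$. So these faces induce a subtree of $T^*$, as claimed.

Root $T^*$. While the remaining weight exceeds $\tau$, choose a lowest node such that
the remaining vertices assigned to its subtree have weight more than $\tau$. Delete
the three root paths of this node, and set aside the other vertices assigned to its
subtree. These form components of weight at most $\tau$, by the choice of the node.
There are at most $w/\tau$ steps.
\end{proof}

We will apply Lemma~\ref{lem:paths} to many minors of one graph. The following
observation lets us pay for the genus only once.

\begin{lemma}\label{lem:add}
If $D$ and $D[A]$ are connected, then $\eg(D[A])+\eg(D/A)\leq\eg(D)$.
\end{lemma}

\begin{proof}
Embed $D$ with Euler genus $\eg(D)$. Say a thin neighbourhood of $D[A]$ has Euler
genus $g_1$ and $b$ boundary circles, and its complement has $t$ components with total
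Euler genus $g_2$ (after capping the boundaries). Adding Euler characteristics gives
$\eg(D)=g_1+g_2+2(b-t)$. Clearly $\eg(D[A])\leq g_1$.

In the complement, shrink each boundary circle to a vertex. Identifying these $b$
vertices gives $D/A$, up to parallel edges. Of the $b-1$ identifications, $t-1$ can be
made by connected sums, and each of the others by adding a handle. Thus
$\eg(D/A)\leq g_2+2(b-t)$.
\end{proof}

\section{Decompositions and Separators}

In this section, each vertex $x$ of a graph $H$ has a unit vector $z_x\in\R^m$ and a
weight $\omega(x)\geq0$. Call the weights \emph{spread} if
\begin{equation}\label{eq:spread}
\sum_x\omega(x)\,\langle z,z_x\rangle^2\leq1
\quad\text{for every unit vector }z.
\end{equation}
A \emph{cap} is a set $\{x:|z_x-z|\leq1\}$, where $z$ is a unit vector. Its members
satisfy $\langle z,z_x\rangle\geq\frac12$. So if the weights are spread, then every
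cap has weight at most $4$. Lee, Oveis Gharan and Trevisan \cite{LOT} use spectral
embeddings in a similar way.

Give each edge $xy$ the length $|z_x-z_y|$, and let $\dist$ be the resulting
shortest-path distance in $H$. Note that $\dist(x,y)\geq|z_x-z_y|$. For
$S\subseteq V(H)$, let
\[S^+:=\{x:\dist(x,S)<\tfrac14\}.\]

The next proof follows the pattern of Lipton and Tarjan \cite{LT}: cut the graph into
bands, and then cut each band along shortest paths. The extra difficulty is that we
must bound the weight of $S^+$, and a very short path of $H$ may meet many crossings.

\begin{lemma}\label{lem:sep}
Suppose that $\mcr_g(H)\leq k$, and that the weights are spread and have total
$\Omega>0$. Let $p\geq1$ and $q:=g+p$. Then there is a set $S\subseteq V(H)$, such that
every component of $H-S$ has weight at most $\Omega/(2p)$, and
\[\omega(S^+)\leq\frac{\Omega}{132}+c_1\bigl(q+\sqrt{qk}\,\bigr),\]
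where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $D$ be the decomposition from Lemma~\ref{lem:decomp}. Put $R:=1600$ and
$b:=1+\lfloor\sqrt{k/q}\rfloor$. Give each edge $XY$ of $D$ the length
\[\min\{|z_x-z_y|:x\in X,\ y\in Y\},\]
plus a \emph{toll} of $1/b$ if $X$ or $Y$ is double. Each length is at most $3$. Fix a
root bag and a shortest-path tree $T$ of $D$, and let $d(X)$ be the distance from the
root to $X$. For each vertex $x$ of $H$, choose a bag $X_x$ containing $x$.

\smallskip
First we deal with the vertices that are close to many crossings. Let
$B(x):=\{x\}^+$. Say $x$ is \emph{busy} if more than $b$ double bags intersect $B(x)$.
Take a maximal set of busy vertices whose sets $B(x)$ are pairwise disjoint. A double
bag intersects at most two of these sets, so at most $2k/b$ vertices are taken. Every
busy vertex is at distance less than $\frac12$ from one of them. Thus at most $2k/b$
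caps cover the busy vertices, and
\begin{equation}\label{eq:busy}
\text{the busy vertices have total weight at most }8k/b.
\end{equation}

We claim that
\begin{equation}\label{eq:close}
\text{if $x$ is not busy and a bag $Y$ intersects $B(x)$, then }|d(Y)-d(X_x)|<3.
\end{equation}
Indeed, $H$ has a path $x=x_0,x_1,\dots,x_t$ of length less than $\frac14$ with
$x_t\in Y$. All its vertices are in $B(x)$. There is a walk from $X_x$ to $Y$ that
passes through $D(x_0),\dots,D(x_t)$ in turn, using at most one edge to move from each
subgraph to the next. Ignoring tolls, edges within $D(x_i)$ have length $0$, so this
walk has length less than $\frac14$. Shorten it to a path. Every bag on this path
intersects $B(x)$, so at most $b$ of them are double, and the tolls add up to at most
$2$. This proves \eqref{eq:close}.

\smallskip
Now we cut $D$ into bands. Given $s\in\{0,\dots,R-1\}$, a \emph{band} is a nonempty
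level set of the function $X\mapsto\lfloor(d(X)+s)/R\rfloor$. Let $S_0$ be the union of
the bags that have a neighbour in another band. For each such bag $Y$, the number
$d(Y)+s$ is within $3$ of a multiple of $R$. By \eqref{eq:close}, if $x\in S_0^+$ is
not busy, then $d(X_x)+s$ is at distance less than $6$ from a multiple of $R$. For a
given $x$ this happens for at most $12$ values of $s$. Hence we can fix $s$ so that
\begin{equation}\label{eq:bands}
\text{the non-busy vertices of $S_0^+$ have total weight at most }
12\Omega/R\leq\Omega/132.
\end{equation}

\smallskip
Next we cut each band. Place the weight $\omega(x)$ on the bag $X_x$. Let
$V_0,V_1,\dots$ be the bands in increasing order, and let $A_i:=V_0\cup\dots\cup V_i$.
Each $A_i$ induces a subtree of $T$ containing the root. Let $D_0:=D[A_0]$, and let
$D_i:=D[A_i]/A_{i-1}$ for $i\geq1$, where the contracted vertex has weight $0$. By
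Lemma~\ref{lem:add}, $\eg(D_i)\leq\eg(D[A_i])-\eg(D[A_{i-1}])$ for $i\geq1$. Thus
$\sum_i\eg(D_i)\leq g$.

The tree $T$ gives a rooted spanning tree of each $D_i$. Apply Lemma~\ref{lem:paths}
to each $D_i$ with $\tau:=\Omega/(2p)$, and omit the contracted vertices from the
resulting paths. In total we obtain at most $2g+6p\leq6q$ paths. Each is a subpath of
a root path of $T$ and lies in one band, so it has length less than $R$. After
deleting these paths, every component of every $D[V_i]$ has weight at most $\tau$. Let
$S_1$ be the union of the bags on these paths, and let $S:=S_0\cup S_1$.

Consider a component $C$ of $H-S$. The bags that intersect $C$ induce a connected
subgraph of $D$. None of them has a neighbour in another band, and none lies on a
deleted path. Since they carry all the weight of $C$, we have $\omega(C)\leq\tau$.

\smallskip
It remains to bound $\omega(S_1^+)$. Let $P$ be one of the deleted paths. At most $Rb$
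edges of $P$ have a toll, so $P$ has at most $Rb+1$ double bags. Its single bags form
at most $Rb+2$ subpaths, of total length less than $R$. Along such a subpath of length
$L$, the vectors $z_x$ are the corners of a polygonal line of length $L$. So they are
covered by at most $2L+1$ closed balls of radius $\frac12$ centred at unit vectors.
Altogether, the vectors of all vertices in the bags of $P$ are covered by at most
\[2(Rb+1)+(Rb+2)+2R\leq6Rb\]
such balls. Doubling the radii, we see that $S_1^+$ is covered by at most $36Rbq$ caps.
Hence $\omega(S_1^+)\leq144Rbq$. With \eqref{eq:busy} and \eqref{eq:bands}, this gives
\[\omega(S^+)\leq\frac{\Omega}{132}+\frac{8k}{b}+144Rbq.\]
Since $k/b\leq\sqrt{qk}$ and $bq\leq q+\sqrt{qk}$, we may take $c_1:=8+144R$.
\end{proof}

\section{Separators and Eigenvalue Multiplicity}

Let $M$ be a Schr\"odinger matrix of a graph $G$, with nullity $m\geq1$ and with at
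most $p$ negative eigenvalues, where $p\geq1$. A \emph{representation} is a family
$u=(u_x:x\in V(G))$ of vectors in $\R^m$, such that $\sum_yM_{xy}u_y=0$ for every $x$.
Equivalently, each coordinate of $u$ is in $\ker M$. Its \emph{rank} is the dimension
of the span of the vectors $u_x$. Those of rank $m$ are the nullspace representations
of Lov\'asz and Schrijver \cite{LS99}.

Given a representation $u$, let $H$ be the subgraph of $G$ induced by
$\{x:u_x\neq0\}$. For vertices $x$ and edges $xy$ of $H$, define
\[z_x:=\frac{u_x}{|u_x|},\qquad a_{xy}:=-M_{xy}|u_x||u_y|>0,\qquad
\omega(x):=\frac12\sum_{y:\,xy\in E(H)}a_{xy}|z_x-z_y|^2.\]
The total weight is
\begin{equation}\label{eq:total}
\Omega(u)=\sum_{xy\in E(H)}a_{xy}|z_x-z_y|^2
=-2\sum_{xy\in E(G)}M_{xy}\bigl(|u_x||u_y|-\langle u_x,u_y\rangle\bigr).
\end{equation}
These weights arise from a vector version of the ground state identity.

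\begin{lemma}\label{lem:identity}
For $\eta:V(H)\to\R$, let $\xi_x:=\eta_x|u_x|$ on $V(H)$ and $\xi_x:=0$ elsewhere.
Then
\[\xi\T M\xi=Q(\eta):=\sum_{xy\in E(H)}a_{xy}(\eta_x-\eta_y)^2
-\sum_{x\in V(H)}\omega(x)\,\eta_x^2.\]
\end{lemma}

\begin{proof}
Take the inner product of $\sum_yM_{xy}u_y=0$ with $u_x$. Summing over the neighbours
$y$ of $x$ in $H$, we get
\[M_{xx}|u_x|^2=\sum_ya_{xy}\langle z_x,z_y\rangle=\sum_ya_{xy}-\omega(x).\]
Substitute this into
$\xi\T M\xi=\sum_xM_{xx}|u_x|^2\eta_x^2-2\sum_{xy\in E(H)}a_{xy}\eta_x\eta_y$.
\end{proof}

Call $u$ \emph{flat} if $\Omega(u)=0$, and let $r$ be the maximum rank of a flat
representation. We bound $r$ by a familiar argument about the components of a support;
compare \cite{HLS}.

\begin{lemma}\label{lem:flat}
\textup{(a)} If $p=1$ and $M$ has the Strong Arnold Property, then $r\leq3$.\\
\textup{(b)} If $G$ is connected and has an edge, then $r\leq p\,\Delta(G)$.
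\end{lemma}

\begin{proof}
Let $u$ be flat, and let $C_1,\dots,C_s$ be the components of $H$. By
\eqref{eq:total}, $z_x$ is constant on each component. So $u$ has rank at most $s$, and
it suffices to bound $s$.

Let $f_i$ be the vector equal to $|u_x|$ on $C_i$ and to $0$ elsewhere, and let $Z$ be
the span of $f_1,\dots,f_s$. By Lemma~\ref{lem:identity}, $\xi\T M\xi=0$ for all
$\xi\in Z$. Thus every $\xi\in Z$ that is orthogonal to the eigenvectors with negative
eigenvalue lies in $\ker M$. Hence $\dim MZ\leq p$.

First we prove (a). Suppose that $s\geq4$. Since $\dim MZ\leq1$, the kernel of $M$
contains a nonzero combination $f$ of $f_1,f_2$, and a nonzero combination $h$ of
$f_3,f_4$. The supports of $f$ and $h$ are disjoint and are joined by no edge. So
$fh\T+hf\T$ violates the Strong Arnold Property.

Now we prove (b). We may assume that $s\geq2$. Consider the matrix with columns
$Mf_1,\dots,Mf_s$, restricted to the rows outside $V(H)$. Its $(x,i)$-entry is nonzero
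exactly when $x$ has a neighbour in $C_i$. So each row has at most $\Delta(G)$ nonzero
entries, and no column is zero since $G$ is connected. Some set of at most $p$ rows
spans the row space, and each column is nonzero in one of these rows. Thus
$s\leq p\,\Delta(G)$.
\end{proof}

The next lemma chooses the representation. It is in the spirit of the radial isotropic
position of Barthe \cite{Barthe} and Forster \cite{Forster}, except that here the
weights change with the position.

\begin{lemma}\label{lem:position}
There is a representation $u$ with spread weights and with $\Omega(u)\geq m-r-1$.
\end{lemma}

\begin{proof}
Fix a representation $v$ of rank $m$. For each $m\times m$ matrix $A$, the family
$Av:=(Av_x)$ is a representation with the same rank as $A$. By \eqref{eq:total},
$\Omega(Av)$ is a nonnegative continuous function of $A$, and is smooth where $A$ is
invertible. For $t>0$ and invertible $A$, let
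\[\Phi_t(A):=t\,\Omega(Av)+\tr(AA\T)-\log\det(AA\T).\]
This tends to infinity if a singular value of $A$ tends to $0$ or to infinity. So
$\Phi_t$ has a minimiser $A_t$.

Let $z_x$, $a_{xy}$ and $\omega$ refer to the representation $A_tv$. Fix a unit vector
$z$, replace $A_t$ by $(I+\varepsilon zz\T)A_t$, and differentiate at $\varepsilon=0$.
The derivative of $|A_tv_x|$ is $|A_tv_x|\langle z,z_x\rangle^2$, and that of
$\langle A_tv_x,A_tv_y\rangle$ is $2\langle z,A_tv_x\rangle\langle z,A_tv_y\rangle$.
By \eqref{eq:total}, the derivative of $\Omega$ is therefore
\[2\sum_{xy\in E(H)}a_{xy}\langle z,z_x-z_y\rangle^2
=2\sum_x\omega(x)\langle z,z_x\rangle^2.\]
The equality here is Lemma~\ref{lem:identity} with $\eta_x=\langle z,z_x\rangle$, for
which $\xi\in\ker M$. The trace has derivative $2|A_t\T z|^2$, and the logarithm has
derivative $2$. Since $A_t$ is a minimiser,
\begin{equation}\label{eq:critical}
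t\sum_x\omega(x)\langle z,z_x\rangle^2+|A_t\T z|^2=1.
\end{equation}

The representation $u^t:=\sqrt t\,A_tv$ has weights $t\omega$, which are spread by
\eqref{eq:critical}. Summing \eqref{eq:critical} over an orthonormal basis gives
\[\Omega(u^t)=t\,\Omega(A_tv)=m-\tr(A_tA_t\T).\]
Also by \eqref{eq:critical}, $A_t$ has operator norm at most $1$. So $A_t$ converges to
a matrix $A$ along some sequence $t\to\infty$. Since $\Omega(A_tv)\leq m/t$, the
representation $Av$ is flat. Thus $A$ has rank at most $r$ and norm at most $1$, and
$\tr(AA\T)\leq r$. Hence $\Omega(u^t)\geq m-r-1$ for some $t$.
\end{proof}

We now combine the two halves. Disjointly supported cut-off functions are a standard
way to exhibit low eigenvalues; see \cite{KLPT,LOT} for example.

\begin{lemma}\label{lem:nullity}
If $\mcr_g(G)\leq k$ and $q:=g+p$, then
\[m\leq r+1+132\,c_1\bigl(q+\sqrt{qk}\,\bigr).\]
\end{lemma}

\begin{proof}
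Take $u$ from Lemma~\ref{lem:position}, and let $\Omega:=\Omega(u)$. It suffices to
prove that $\Omega\leq132c_1(q+\sqrt{qk})$, so assume that $\Omega>0$. Since $H$ is a
subgraph of $G$, we have $\mcr_g(H)\leq k$. Let $S$ be the set from
Lemma~\ref{lem:sep}, and define
\[\eta_x:=\min\{1,\,4\dist(x,S)\}.\]
Then $\eta=0$ on $S$ and $\eta=1$ outside $S^+$. For each edge $xy$ of $H$ we have
$|\eta_x-\eta_y|\leq4|z_x-z_y|$, and $\eta_x=\eta_y$ unless $x$ or $y$ is in $S^+$. Thus
\[Q(\eta)\leq32\,\omega(S^+)-\bigl(\Omega-\omega(S^+)\bigr)=33\,\omega(S^+)-\Omega.\]

For each component $C$ of $H-S$, let $\eta^C$ equal $\eta$ on $C$ and $0$ elsewhere. No
edge of $G$ joins two such components. So the corresponding vectors $\xi^C$ in
Lemma~\ref{lem:identity} are pairwise orthogonal with respect to $M$. It follows that
$Q(\eta)=\sum_CQ(\eta^C)$, and that at most $p$ terms of this sum are negative. Each
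term is at least $-\omega(C)\geq-\Omega/(2p)$. Hence $Q(\eta)\geq-\Omega/2$. Therefore
\[\frac{\Omega}{66}\leq\omega(S^+)\leq\frac{\Omega}{132}+c_1\bigl(q+\sqrt{qk}\,\bigr),\]
which gives the required bound on $\Omega$.
\end{proof}

Lemmas~\ref{lem:flat}(a) and \ref{lem:nullity}, with $p=1$, imply
Theorem~\ref{thm:general}(a), and hence Theorem~\ref{thm:main}. For
Theorem~\ref{thm:general}(b), apply Lemmas~\ref{lem:flat}(b) and \ref{lem:nullity} to
$M-\lambda_jI$ with $p=j-1$.

We finish by showing that Theorem~\ref{thm:general}(b) has the right order in the
plane.

\begin{lemma}\label{lem:chain}
Suppose that a connected graph $G_0$ has a Schr\"odinger matrix with exactly one
negative eigenvalue and with nullity at least $t\geq1$. Let $G$ be a connected graph
obtained from $p$ disjoint copies of $G_0$ by adding $p-1$ edges. Then
$\crn(G)\leq p\crn(G_0)$, and $G$ has a Schr\"odinger matrix in which $\lambda_{p+1}$
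has multiplicity greater than $p(t-1)$.
\end{lemma}

\begin{proof}
The new edges are bridges, and so can be drawn without crossings. Take the direct sum
of $p$ copies of the given matrix. For each new edge $xy$, add
$\varepsilon(e_x-e_y)(e_x-e_y)\T$, where $e_x$ and $e_y$ are standard basis vectors.
The result is a Schr\"odinger matrix of $G$. The added terms are positive semidefinite,
so for small $\varepsilon>0$ there are still exactly $p$ negative eigenvalues. Their
sum has rank at most $p-1$, so the nullity is at least $pt-(p-1)$.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $j\geq2$, $\Delta\geq4$ and $k\geq0$. Over all Schr\"odinger matrices of connected
graphs with maximum degree at most $\Delta$ and crossing number at most $k$, the
maximum multiplicity of $\lambda_j$ is
\[\Theta\bigl(j\Delta+\sqrt{jk}\,\bigr).\]
The same holds with the minor crossing number in place of the crossing number.
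\end{theorem}

\begin{proof}
Theorem~\ref{thm:general}(b) gives the upper bound. For the lower bound, apply
Lemma~\ref{lem:chain} with $p:=j-1$, joining the copies in a row by pairwise disjoint
edges.

First let $G_0:=K_{1,\Delta}$, and join the copies at leaves. The negated adjacency
matrix of $G_0$ has one negative eigenvalue and nullity $\Delta-1$. We obtain a tree
with multiplicity at least $p(\Delta-2)\geq j\Delta/4$.

By \cite{BFM}, there is a constant $c_0$ such that, for all $t\geq2$, some connected
graph $G_0$ with a $K_{t+1}$-minor has $\crn(G_0)\leq c_0t^2$. Splitting vertices
inside small discs adds no crossing, so we may assume that $\Delta(G_0)\leq3$. By
minor-monotonicity, $\mu(G_0)\geq t$. Let $t:=\lfloor\sqrt{k/(c_0p)}\rfloor$. If
$t\geq2$, then we obtain a graph with maximum degree at most $4$, crossing number at
most $k$, and multiplicity at least $p(t-1)\geq\frac13\sqrt{pk/c_0}$. Otherwise
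$\sqrt{jk}\in\Oh(j)$, and the first construction suffices.
\end{proof}

\end{document}
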